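\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\s}{\mathfrak s}
\newcommand{\z}{\mathfrak z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fw}{\mathfrak w}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\pgl}{\mathfrak{pgl}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\cO}{\mathcal O}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
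\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}
\newtheorem{corol}{Corollary}
\newtheorem{hyp}{Hypothesis}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Non-restricted modules and maximal subalgebras]{On non-restricted modules and maximal subalgebras of special linear Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\h$ be the Lie algebra of a simple algebraic group with Coxeter number $h$ in characteristic $p$, and let $V$ be an irreducible $\h$-module with nonzero $p$-character. Premet and Stewart asked when $\h$ and the scalars span a maximal subalgebra of $\fsl(V)$. We answer this question for $p>h+6$. The subalgebra is maximal unless $V$ is parabolically induced, is a Weil module, or belongs to one of six further families, all attached to small nilpotent orbits. We also answer a second question of theirs, by showing that the modular Virasoro algebra is a maximal subalgebra of a special linear Lie algebra for every $p\geqs 5$.
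\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field and let $V$ be an irreducible module for a simple Lie algebra $\h$ over $K$. In characteristic zero, Dynkin \cite{Dy} proved that $\h$ is maximal in the smallest classical Lie algebra on $V$ containing it, apart from a list of exceptions. Seitz \cite{Se} obtained the corresponding result for algebraic groups in characteristic $p>0$, and Burness, Marion and Testerman \cite{BMT} studied the irreducible subgroups that are disconnected. For Lie algebras in characteristic $p$, non-semisimple maximal subalgebras were treated by Ten \cite{Ten} and Premet \cite{Pr17}. Building on \cite{HS}, Premet and Stewart \cite{PS} classified the maximal subalgebras of the exceptional Lie algebras in good characteristic.

If $p$ divides $\dim V$, then $\fsl(V)$ contains the scalars, and its maximal subalgebras may come from non-restricted modules and from non-split central extensions. In \cite[Section 1]{PS}, Premet and Stewart raise two problems about this situation. One is to determine the irreducible modules $V$ with nonzero $p$-character, for the Lie algebra $\h$ of a simple algebraic group, such that $K+\h$ is maximal in $\fsl(V)$. They observe that there are only finitely many, up to a natural equivalence. The other is to decide whether the non-split central extension of the Witt algebra can be maximal in some $\fsl(V)$. We solve the second problem, and we solve the first under the following hypothesis.

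\begin{hyp}\label{h:main}
\emph{$H$ is a simply connected simple algebraic group over $K$ of rank $r$ and Coxeter number $h$, and $K$ has characteristic $p>h+6$. Moreover, $V$ is an irreducible module for $\h={\rm Lie}(H)$ with $p$-character $\chi\ne0$.}
\end{hyp}

Here $p$ divides $\dim V$, and we write $\hat\h=K+\h\subseteq\fsl(V)$.

\begin{definition}
The module $V$ is \emph{parabolically induced} if $V\cong U_\chi(\h)\otimes_{U_\chi(\p)}V_0$, where $\p$ is a proper parabolic subalgebra whose nilradical annihilates $V_0$. If $\h=\fsp_{2r}$, then $\h$ embeds in the $r$-th Weyl algebra as the space of symmetrized quadratic elements, and a \emph{Weil module} is the restriction to $\h$ of an irreducible module for the Weyl algebra.
\end{definition}

Let $\p$ be a parabolic subalgebra of codimension $N$ with nilradical $\fu$. Then $\h$ acts on the truncated polynomial algebra $\Hom_{u(\p)}(u(\h),K)$, so it embeds in the Witt algebra $\mathsf W_N=W(N;\underline1)$. If $\p$ is the normalizer of a long root space, then $\h$ preserves a contact structure and lies in the simple contact algebra $\mathsf K_N$. The modules for these algebras in Table \ref{t:main} are defined in Section \ref{ss:cartan}.

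\begin{theorem}\label{t:1}
Assume Hypothesis \ref{h:main}. Then $\hat\h$ is a maximal subalgebra of $\fsl(V)$ if and only if none of the following holds:
\begin{itemize}
\item[(a)] $V$ is parabolically induced;
\item[(b)] $\h=\fsp_{2r}$ and $V$ is a Weil module;
\item[(c)] $V$ is the restriction of one of the $\s$-modules in Table \ref{t:main}.
\end{itemize}
\end{theorem}

\begin{table}[h]
$$\begin{array}{lllll}\hline
&\h&\s&\mbox{$\s$-module}&\mbox{Conditions}\\ \hline
{\rm(i)}&\so_n&\so_{n+1}&\mbox{annihilated by } L(2\omega_1)\subset S^2\s&n\geqs6\\
{\rm(ii)}&G_2&B_3&\mbox{annihilated by } L(2\omega_3)\subset S^2\s&\\
{\rm(iii)}&B_4&F_4&\mbox{of dimension } p^8&\\
{\rm(iv)}&F_4&E_6&\mbox{of dimension } p^{11}&\\
{\rm(v)}&\h&\mathsf W_N&d_\alpha\Omega^k,\ 1\leqs k\leqs N-2&\fu\mbox{ abelian}\\
{\rm(vi)}&\h&\mathsf K_N&\mbox{exceptional}&\p\mbox{ the normalizer of a long root space}\\ \hline
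\end{array}$$
\caption{The modules in Theorem \ref{t:1}(c)}\label{t:main}
\end{table}

\begin{remark}
In (i) and (ii), $S^2\s$ is embedded in $U(\s)$ by symmetrization. The pairs in (i)--(iv) are among the shared orbit pairs of Brylinski and Kostant \cite{BK}. Theorem \ref{t:1} is a test for a given irreducible $\h$-module, and we do not assert that every module in the table is irreducible for $\h$. The primes $p\leqs h+6$ remain open; the bound is used most seriously in Proposition \ref{p:cartan}.
\end{remark}

We identify $\h^*$ with $\h$ by an invariant form, and we write $h^\vee$ for the dual Coxeter number. If $\chi$ is not nilpotent, then (a) always holds.

\begin{corol}\label{c:1}
Assume Hypothesis \ref{h:main}.
\begin{itemize}
\item[(i)] If $(\ad\chi)^5\neq0$, then $\hat\h$ is maximal in $\fsl(V)$ if and only if $V$ is not parabolically induced.
\item[(ii)] If $H$ is not of type $A$ or $C$ (we regard $B_2$ as $C_2$) and $\dim V=p^{h^\vee-1}$, then $\hat\h$ is maximal in $\fsl(V)$.
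\end{itemize}
\end{corol}

Modules as in (ii) exist by \cite{PT}. For example, $K\oplus\mathfrak e_8$ is a maximal subalgebra of $\fsl_{p^{29}}$ for every $p\geqs37$.

In outline, our strategy resembles that of \cite{BMT}. There, an irreducible subgroup is placed in an overgroup, Clifford theory cuts $V$ into pieces which the subgroup must permute transitively, and the surviving configurations are decided by restricting weights. In our setting a truncated polynomial algebra takes the place of the set of pieces. Lemma \ref{l:almost}(i) is the transitivity statement, in a form that also covers modules slightly smaller than induced ones. The Casimir element then forces the stabilizer of a piece to be parabolic, and it supplies the conditions on weights. To handle overalgebras of Cartan type with arbitrary central extensions and $p$-characters, we degenerate $V$ to a module for a Weyl algebra (Lemma \ref{l:height}).

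The same method applies to the modular Virasoro algebra $\fv$, the non-split one-dimensional central extension of $W(1;\underline1)$.

\begin{theorem}\label{t:2}
For every $p\geqs5$, the algebra $\fv$ has a faithful irreducible module $V$ of dimension $p^{(p-3)/2}$, and its image is a maximal subalgebra of $\fsl(V)$.
\end{theorem}

\section{Preliminaries}

\subsection{Notation and terminology}

Throughout, $p\geqs5$. We write $u_t(\m)$ for the $t$-th term of the PBW filtration of the restricted enveloping algebra $u(\m)$. The $p$-closure of a proper subalgebra of a perfect restricted Lie algebra is proper, so maximality may be tested on restricted subalgebras.

Under Hypothesis \ref{h:main}, fix a nondegenerate invariant form $(\,,)$ on $\h$, normalized so that long roots have norm $2$. Let $\{x_i\}$ and $\{y_i\}$ be dual bases. The Casimir element $C=\sum x_iy_i$ acts on $V$ as a scalar. We write $\theta$ for the highest root and $\omega_i$ for the fundamental weights, labelled as in Bourbaki. The following facts hold for any simply connected simple group; in (R1) and (R2) we assume that $p$ is very good. See \cite{Ja} for (R1).

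\begin{itemize}
\item[(R1)] An irreducible module has dimension at most $p^{rh/2}$. It is parabolically induced if equality holds, or if its $p$-character is not nilpotent.
\item[(R2)] The dimension of a module with $p$-character $\chi$ is divisible by $p^{d}$, where $2d$ is the dimension of the orbit of $\chi$ \cite{Pr95}. If $\chi\ne0$, then $d\geqs h^\vee-1$.
\item[(R3)] The irreducible restricted modules are the $L(\mu)$ with $\mu$ a $p$-restricted weight, and $L(\mu)$ has the same set of weights as in characteristic zero \cite{Pr87}.
\item[(R4)] The Lie algebra of the group is the universal central extension of the corresponding classical simple Lie algebra \cite{vdK}.
\end{itemize}

\subsection{Algebras of Cartan type}\label{ss:cartan}

Our reference here is \cite{St}. A simple Lie algebra $S$ is classical, of Cartan type, or (if $p=5$) a Melikyan algebra of dimension at least $125$. In all cases $\Der S/S$ is solvable.

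Suppose $S$ is of Cartan type. Then $S\subseteq W(m;\underline n)\subseteq\Der\cO$, where $\cO=\cO(m;\underline n)$ is a truncated polynomial algebra in $N=\sum n_i$ variables, with maximal ideal $\n$. We need the following.

\begin{itemize}
\item[(C1)] The $p$-closure of $S$ in $\Der\cO$ is centreless. We have $\dim S\geqs p^N-2$, and $S$ contains some $D\ne0$ with $D\cO\subseteq\n^{N(p-1)-2}$.
\item[(C2)] Call $S$ \emph{standard} if it is one of the restricted graded algebras with $\underline n=\underline1$. Suppose $\underline n=\underline1$. In the Witt and contact types, $S$ is standard. In the special and Hamiltonian types, $S$ annihilates a volume or symplectic form over the completed divided power algebra. It is standard if this form has coefficients in $\cO$ and is exact over $\cO$ \cite[Chapter 6]{St}.
\end{itemize}

Now let $X=\bigoplus_{i=-2}^sX_i$ be standard, with $N\geqs2$. Put
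$$X_-=X_{-2}\oplus X_{-1},\qquad a=\dim X_{-1},\qquad \ell=(p-1)(a+2\dim X_{-2}).$$
Here $\dim X_-=N$, and $X_{-2}=0$ except in the contact type, where it is a line.

\begin{itemize}
\item[(C3)] We have $s\geqs\ell-3$, the algebra $X$ is generated by $X_{\leqs1}$, and its tori have dimension at most $a$. In the four types, $X_0$ is $\gl_a$, $\fsl_a$, $\fsp_a$ and $\fsp_a\oplus K$, respectively.
\item[(C4)] As an $X_-$-module, $X^*$ embeds in a sum of copies of $u(X_-)$ or of $u(X_-)/{\rm soc}$, and $X_i^*$ lies in PBW degree at most $i+2$.
\end{itemize}
Statement (C4) is dual to the usual description of $X$ by coefficients, by the maps $D_{ij}$, or by generating functions.

Let $X=\mathsf W_N$ or $\mathsf K_N$, and let $V$ be an irreducible $X$-module whose $p$-character vanishes on $X_{\geqs1}$. Then $V$ is a quotient of the module induced from an irreducible $X_0$-module $V_0$, inflated to $X_{\geqs0}$. By Holmes and Zhang \cite{HZ}, the induced module is irreducible unless $V_0$ is restricted and has one of finitely many \emph{exceptional} highest weights, each of which is trivial or fundamental on $[X_0,X_0]$. If $V_0$ is one of these modules, we call $V$ \emph{exceptional}. Its $p$-character then vanishes on $X_{\geqs0}$.

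For $\mathsf W_N$ there is a concrete description. Given $\alpha=\sum c_it_i^{p-1}dt_i\neq0$, where the $t_i$ are coordinates on $\cO$, let $D\in\mathsf W_N$ act on the space $\Omega^k$ of $k$-forms by $L_D+\alpha(D)$. The differential $d_\alpha=d+\alpha\wedge$ is equivariant and exact. The exceptional modules with nonzero $p$-character are the images $d_\alpha\Omega^k$ with $0\leqs k<N$ (see \cite{Ho}). We have
$$\dim d_\alpha\Omega^k=p^N\binom{N-1}k,\qquad (d_\alpha\Omega^k)^*\cong d_{-\alpha}\Omega^{N-1-k}.$$
For $k=0$ and $k=N-1$ these modules are induced. In general $d_\alpha\Omega^k$ contains an $X_{\geqs0}$-submodule isomorphic to $\Lambda^k(X_{-1}^*)$, twisted by a character.

\subsection{Clifford theory}

In this subsection $\m$ is an irreducible restricted subalgebra of $\gl(V)$ containing $K$. We say that $V$ is \emph{induced} if $V=u(\m)\otimes_{u(\fk)}V_0$ for a proper restricted subalgebra $\fk\supseteq K$. Such a module is also coinduced, so $\m$ normalizes the subalgebra $\Hom_{u(\fk)}(u(\m),K)$ of $\End(V)$.

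\begin{lem}\label{l:cliff}
Suppose $\m$ normalizes an associative algebra $A$ with $K\subsetneq A\subsetneq\End(V)$. Then either $V$ is induced, or $V=V_1\otimes V_2$ with $\dim V_i>1$ and $\m\subseteq\gl(V_1)+\gl(V_2)$.
\end{lem}

\begin{proof}
Since $A$ is an ideal of the irreducible Lie algebra $\m+A$, all $A$-composition factors of $V$ are isomorphic. Hence a proper $\m$-stable ideal of $A$ is nilpotent, and therefore zero. By Block's theorem on differentiably simple rings \cite{Bl69}, $A\cong M_d(K)\otimes\cO$ with $\cO=\cO(N;\underline1)$. If $N=0$ we get the tensor decomposition.

Suppose $N>0$. Then $\cO$ has no nonzero proper $\m$-stable ideal. So the stabilizer $\fk$ of $\n$ has codimension $N$, and $V$ is free over $\cO$ because its Fitting ideals are $\m$-stable. The $\fk$-submodule annihilated by $\n$ has dimension $p^{-N}\dim V$, and thus $V$ is induced from it.
\end{proof}

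\begin{defn}
Let $\fk\supseteq K$ be a restricted subalgebra of codimension $N>0$. We say that $V$ is \emph{almost induced} from $\fk$ if it has a nonzero $\fk$-submodule $V_0$ such that $u_t(\m)V_0\neq V$ for $t=N(p-1)-4$.
\end{defn}

Induced modules are almost induced.

\begin{lem}\label{l:almost}
Suppose $V$ is almost induced from $\fk$.
\begin{itemize}
\item[(i)] If $\m'\subseteq\m$ is irreducible, restricted and contains $K$, then $\m'+\fk=\m$, and the $\m'$-module $V$ is almost induced from $\m'\cap\fk$. It is induced if the $\m$-module $V$ is induced from $\fk$.
\item[(ii)] $\dim V\geqs(p-3)p^{N-1}$.
\item[(iii)] If $1\leqs t\leqs p-4$ and $z\in u_t(\m)$ acts as a scalar, then $z$ has zero image in $S^t(\m/\fk)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $N'$ be the codimension of $\m'\cap\fk$ in $\m'$. Then $V=u_{N'(p-1)}(\m')V_0$, so $N'(p-1)\geqs N(p-1)-3$. Thus $N'=N$, and (i) follows.

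Filter $V$ by the subspaces $u_t(\m)V_0$. Then $\gr V$ is generated by $V_0$ over the algebra $R=S(\m/\fk)/(x^p:x\in\m/\fk)$. So there is some $v\in V_0$ for which $Rv$ is nonzero in degree $N(p-1)-3$. Let $J$ be the annihilator of $v$. Multiplication into the top degree of $R$ is a perfect pairing, so $gJ=0$ for some nonzero $g\in R$ of degree $3$. By considering the leading monomial of $g$ we get
$$\dim R/J\geqs\dim Rg\geqs(p-3)p^{N-1},$$
and we also see that $J$ is zero in degrees at most $p-4$. This gives (ii) and (iii).
\end{proof}

\subsection{Heights}

Let $\m\subseteq\gl(V)$ be an irreducible subalgebra containing $K$, and suppose that $X=\m/K$ is $\mathbb Z$-graded. Let $\m_{(i)}$ be the preimage of $X_{\geqs i}$. Given $\lambda\in\m^*$ with $\lambda(1)=1$, put $\fa_i=\m_{(i)}\cap\ker\lambda$. The \emph{height} of $V$ is the least $j\geqs0$ for which $\lambda$ can be chosen so that
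$$\lambda([\m_{(b)},\m_{(c)}])=0\ \mbox{ whenever } b+c>j,\qquad V_0:=\{v\in V:\fa_{j+1}v=0\}\ne0.$$
These conditions hold for all large $j$. Note that $V_0$ is $\m_{(0)}$-stable. This adapts the height of a $p$-character, which goes back to Chang \cite{Ch}. The filtration in the next proof is modelled on the Kazhdan filtration (see \cite{Pr02}).

\begin{lem}\label{l:height}
Let $j$ be the height of $V$.
\begin{itemize}
\item[(i)] If $j>0$, then $\lambda$ can be chosen so that the pairings $X_b\times X_{j-b}\to K$ given by $\lambda([\,,])$ form a nonzero $2$-cocycle $\omega$ on $X$. Its radical $\z$ is a graded subalgebra, and $\dim V$ is divisible by $p^{\frac12\dim X/\z}$.
\item[(ii)] Suppose $\m$ is restricted and $X$ is standard with $N\geqs2$. If $j>0$ and $\z\cap X_-=0$, then $V$ is induced. If $j=0$, then $V$ is almost induced from $\m_{(0)}$.
\end{itemize}
\end{lem}

\begin{proof}
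Suppose $j>0$ and set $i=\lfloor j/2\rfloor+1\leqs j$. The elements of $\m_{(i)}$ commute on $V_0$, so they have a common eigenvector $v\in V_0$. Changing $\lambda$ without altering it on $\m_{(j+1)}$, we may assume that $\fa_iv=0$. The Jacobi identity shows that $\omega$ is a cocycle, and the minimality of $j$ shows that $\omega\ne0$.

Give the elements of $\fa_b$ weight $b-j/2$, and give scalars weight $0$. Let $F^w$ be the span of the vectors $z_1\cdots z_nv$ in which the weights of the factors add up to at least $w$. We have $[\fa_b,\fa_c]\subseteq\fa_{b+c}+K$, and the scalar part vanishes if $b+c>j$. So reordering a product does not lower its weight. Moving a factor of positive weight to the right, we deduce that $F^w=0$ for $w>0$. Hence $F$ is a finite filtration of $V$.

The elements of $\fa_{b+c}$ have weight exceeding $(b-j/2)+(c-j/2)$. Therefore the induced operators on $\gr V$ satisfy $[\bar x,\bar y]=\omega(x,y)$. Thus $\gr V$ is a module for the Weyl algebra of the symplectic space $X/\z$, and (i) follows.

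If $\z\cap X_-=0$, choose $N$ homogeneous elements of $X_{>j}$ that are dual under $\omega$ to a homogeneous basis of $X_-$. The Weyl relations show that their common kernel in $\gr V$ has dimension at most $p^{-N}\dim V$. Hence $\dim V_0\leqs p^{-N}\dim V$. Since $V$ is a quotient of the module induced from $V_0$, it is equal to that module.

Finally, suppose $j=0$ and define $F^w$ in the same way, with $V_0$ in place of $v$. Again $F^w=0$ for $w>0$. Since $\fa_sV\ne0$, we have $F^{1-s}\ne V$. A restricted monomial in a homogeneous basis of $X_-$, of length at most $N(p-1)-4$, has weight at least $4-\ell\geqs1-s$. So $u_{N(p-1)-4}(\m)V_0\subseteq F^{1-s}$, as required.
\end{proof}

\section{Subalgebra structure}

\subsection{A reduction theorem}

The next result plays the role that the theorem of Liebeck and Seitz \cite{LS98} plays in \cite{BMT}.

\begin{thm}\label{t:red}
Let $\hat\g$ be a proper irreducible restricted subalgebra of $\fsl(V)$ containing $K$. Assume that $\g=\hat\g/K$ is simple and has only inner derivations. If $\hat\g$ is not maximal, then one of the following holds:
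\begin{itemize}
\item[(i)] $V$ is induced;
\item[(ii)] $V=V_1\otimes V_2$, with $\dim V_i>1$ and $\hat\g\subseteq\gl(V_1)+\gl(V_2)$;
\item[(iii)] $\hat\g$ normalizes an irreducible Heisenberg algebra $\hat U$ with centre $K$, such that $U=\hat U/K$ is an irreducible $\g$-module and $\dim V=p^{\frac12\dim U}$;
\item[(iv)] $\g$ is a restricted subalgebra of $\mathsf W_N$, and $\dim V\geqs p^{\frac12(p-1)p^{N-1}}$;
\item[(v)] $V$ is not induced, $\g$ normalizes no nonzero solvable subalgebra of $\pgl(V)$, and $\g\subsetneq S\subsetneq\psl(V)$ for a simple algebra $S$. The $p$-closure of $S$ is centreless and has $\g$ as a maximal restricted subalgebra.
\end{itemize}
\end{thm}

\begin{proof}
Assume that (i) and (ii) fail. By Lemma \ref{l:cliff}, every non-scalar Lie subalgebra normalized by $\hat\g$ is irreducible. If $\g$ normalizes a nonzero solvable subalgebra of $\pgl(V)$, then it normalizes a minimal abelian one $U$. The preimage of $U$ is irreducible, so the commutator form on $U$ is nondegenerate and (iii) holds. We may therefore assume that there is no such solvable subalgebra.

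Choose a restricted subalgebra $\m$ minimal subject to $\hat\g\subsetneq\m\subsetneq\fsl(V)$, and let $X=I/K$ be a minimal ideal of $\m/K$. By \cite{Bl69}, $X\cong S\otimes\cO$ with $S$ simple and $\cO=\cO(N;\underline1)$.

Suppose $N>0$. Since $\g$ does not normalize $S\otimes\n$, it acts nontrivially on the centroid $\cO$, so it embeds in $\mathsf W_N$. Grade $X$ by degree in $\cO$, with top degree $\ell=N(p-1)$. The irreducible $I$-module $V$ has height $j\geqs\ell$, for otherwise the nonzero ideal $\fa_\ell$ would annihilate a nonzero vector. Let $\omega$ and $\z$ be as in Lemma \ref{l:height}.

As $X_0+X_1$ generates $X$, the quotient $X/\z$ is nonzero in degree $0$ or $1$. By duality it is nonzero in some degree $t\geqs\ell-1$. Choose a nonzero $\phi\in X_t^*$ that vanishes on $\z$. Then $\z$ is isotropic for the form $\phi([\,,])$. Rescaling the variables degenerates $\phi$ to a functional supported on a single monomial of degree $t$, so this form has rank at least $2(p-1)p^{N-1}$. Hence $\dim X/\z\geqs(p-1)p^{N-1}$, and (iv) holds.

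Finally, suppose $N=0$. Since $[I,I]$ is irreducible, $S$ has trivial centralizer in $\pgl(V)$, so $\m/K\subseteq\Der S$. As $\Der S/S$ is solvable, we have $\g\subseteq S$, and the inclusion is proper because $\Der\g=\g$. The minimality of $\m$ now gives (v).
\end{proof}

\subsection{Induced modules and tensor products}

From now until the end of Section \ref{s:cartan} we assume Hypothesis \ref{h:main}, so $p\geqs11$. The exceptions are Lemma \ref{l:std} and Proposition \ref{p:tri}, which are more general.

\begin{prop}\label{p:para}
If the $\hat\h$-module $V$ is almost induced from $K+\fk$, where $\fk\subset\h$, then $\fk$ is parabolic. If $V$ is induced, then it is parabolically induced.
\end{prop}

\begin{proof}
The basic invariants in $S(\h)$ have degree at most $h\leqs p-4$, and their symmetrizations act as scalars. By Lemma \ref{l:almost}(iii) they vanish on $\fk^\perp$. So $\fk^\perp$ is isotropic and consists of nilpotent elements, and it is therefore a nonzero nil ideal of $\fk$. By \cite[Corollary 1.3]{PS}, there is a parabolic subalgebra $\p$ with nilradical $\fu$ such that $\fk\subseteq\p$ and $\fk^\perp\subseteq\fu$. Since $\fu^\perp=\p$, we get $\fk=\p$.

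Suppose $V$ is induced from the $\p$-module $V_0$. Let $\{e_\beta\}$ and $\{f_\beta\}$ be dual bases of $\fu$ and the opposite nilradical. For $v\in V_0$ we have
$$C(1\otimes v)\equiv2\sum_\beta f_\beta\otimes e_\beta v\pmod{1\otimes V_0}.$$
As $C$ is a scalar, $\fu V_0=0$.
\end{proof}

In proving that a non-maximal $\hat\h$ is on our list, we may thus assume that $V$ is not induced. Then (R1) and (R2) give
\begin{equation}\label{e:dim}
\dim V<p^{rh/2},\qquad r\geqs2.
\end{equation}
These assumptions are in force for the rest of this section and in Sections \ref{s:class} and \ref{s:cartan}, up to the proof of Theorem \ref{t:1}.

\begin{prop}\label{p:tens}
Cases (ii) and (iv) of Theorem \ref{t:red} do not occur for $\g=\h$.
\end{prop}

\begin{proof}
In case (ii), both maps $\h\to\pgl(V_i)$ are injective. So $\sum x_i\otimes y_i$ has nonzero image in $\pgl(V_1)\otimes\pgl(V_2)$, and $C$ is not a scalar. In case (iv), comparing tori gives $N\geqs r$. Then $(p-1)p^{N-1}\geqs rh$, contrary to \eqref{e:dim}.
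\end{proof}

\section{Overalgebras: The classical case}\label{s:class}

Suppose $\h\subseteq\s$, where $\s$ is the Lie algebra of a simply connected simple group, with normalized invariant form $\langle\,,\rangle$. Put
$$q(e)=\sum_i\langle e,x_i\rangle\langle e,y_i\rangle\qquad(e\in\s),$$
and call the embedding \emph{null} if $q$ vanishes on all long root elements of $\s$. Let $\ft$ be a maximal torus of $\h$, and choose a Cartan subalgebra of $\s$ containing $\ft$.

\begin{lem}\label{l:null}
If the embedding is null, then the restriction $\bar\beta$ to $\ft$ of any long root $\beta$ of $\s$ is a root of $\h$ or satisfies $(\bar\beta,\bar\beta)=0$.
\end{lem}

\begin{proof}
If $\bar\beta$ is neither a root nor zero, then $e_{\pm\beta}$ is orthogonal to $\h$. So the value of $q$ at the long root element $e_\beta+h_\beta-e_{-\beta}$ is $(\bar\beta,\bar\beta)$.
\end{proof}

Let $\gamma\ne0$ be a sum of two roots of $H$. Its norm is at most $8$ times the norm of a short root (at most $12$ times in type $G_2$, where $p\geqs13$), so it is nonzero modulo $p$. Also, $\gamma$ is congruent to a root modulo $p$ only if it is a root, because the coordinates of the difference are at most $9$ in absolute value. Hence, for a null embedding,
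\begin{equation}\label{e:two}
\mbox{\emph{a nonzero sum of two roots that is the restriction of a long root is a root.}}
\end{equation}

\begin{lem}\label{l:wts}
Let $\s$ be $\fsl(U)$, $\so(U)$ or $\fsp(U)$, and let $\h\subsetneq\s$ be a null embedding with $\h$ irreducible on $U$. Then $(\h,\s)$ is of type $(C_r,A_{2r-1})$, $(G_2,B_3)$ or $(B_3,D_4)$. In particular, $\s\neq\fsp(U)$.
\end{lem}

\begin{proof}
Suppose $U$ has nonzero $p$-character, which is possible only if $\s=\fsl(U)$. Then we may choose $\ft$ and a long root $\alpha$ such that $e_\alpha$ is invertible on $U$. So $2\alpha$ is a difference of weights of $U$, contrary to \eqref{e:two}. Therefore $U=L(\mu)$, and its weights are given by (R3).

\smallskip\noindent\emph{Case 1.} $\s=\fsl(U)$.

Join two weights if they differ by a root. The resulting graph is connected, so it is complete by \eqref{e:two}. In particular $\mu-w_0\mu$ is a root. It is at least $\langle\mu,\theta^\vee\rangle\theta$ in the dominance order, so it equals $\theta$. Thus $\theta$ is a sum of two nonzero dominant weights. It follows that $H$ has type $A$ or $C$ and that $U$ is the natural module or its dual.

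\smallskip\noindent\emph{Case 2.} $\s=\so(U)$.

Use the same graph on the nonzero weights, which is connected since $r\geqs2$. By \eqref{e:two}, two vertices at distance $2$ are negatives of each other. A geodesic of length $3$ would thus have the form $\nu,\nu',-\nu,-\nu'$, and its ends would be adjacent. So any two vertices that are not opposite are adjacent.

Let $\alpha$ be a simple root with $\langle\mu,\alpha^\vee\rangle>0$. Then $\alpha-\mu$ is a vertex, and so $2\mu-\alpha$ is a dominant root. Inspecting the Dynkin diagrams, we see that $U$ is a natural orthogonal or symplectic module (up to triality), the spin module for $B_3$, or the $7$-dimensional module for $G_2$. Only the last two give proper subalgebras of $\so(U)$.

\smallskip\noindent\emph{Case 3.} $\s=\fsp(U)$.

Here $2\nu$ is the restriction of a long root for each weight $\nu$ of $U$. Since $U$ is symplectic, $\mu$ is not in the root lattice, so $U$ has a minuscule weight $\nu$. The norms of minuscule weights are $k(h-k)/h$ in type $A$, and lie in $\{r/4,\,1/2,\,1,\,4/3,\,3/2\}$ otherwise, so they are nonzero modulo $p$. By Lemma \ref{l:null}, $2\nu$ is a root. Hence $H=C_r$ and $\nu=\omega_1$.

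If $\mu\neq\omega_1$, then $U$ has the weight $\omega_3$, or $\omega_1+\omega_2$ when $r=2$. This weight has norm $3/2$ or $5/2$, and its double is not congruent to a root. This contradicts Lemma \ref{l:null}, so $\h=\s$.
\end{proof}

\begin{prop}\label{p:weil}
In case (iii) of Theorem \ref{t:red}, $\h=\fsp(U)$ and $V$ is a Weil module.
\end{prop}

\begin{proof}
The algebra $\End(V)$ has a PBW basis in $\hat U$ with exponents less than $p$. Each $x\in\h$ acts as an element of degree at most $2$, whose symbol is the image of $x$ in $\fsp(U)=S^2U$. The quartic symbol of $C$ must vanish, and this says precisely that $\h\subseteq\fsp(U)$ is null. By Lemma \ref{l:wts}, $\h=\fsp(U)$.

Now $C$ acts on $U$ as $r+\frac12\neq0$, so $\hat U=U\oplus K$ as an $\h$-module. The given action of $\h$ and the action by symmetrized quadratic elements in $U$ therefore differ by a homomorphism $\h\to K$, which is zero.
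\end{proof}

\begin{prop}\label{p:pairs}
Suppose case (v) of Theorem \ref{t:red} holds with $S$ classical. Then $V$ is an $S$-module, and $(\h,S)$ is a null embedding. It is $(\fsp_{2r},\fsl_{2r})$ or one of the pairs (i)--(iv) in Table \ref{t:main}.
\end{prop}

\begin{proof}
By (R4), $V$ is a module for the universal central extension $\s$ of $S$, and $\h$ lifts to $\s$. Also, $\h$ is maximal in $S$. For a long root element $e\in\s$ we have $(\ad e)^2x=-2\langle e,x\rangle e$ and $(\ad e)^3=0$. Hence
$$(\ad e)^4C=24\,q(e)\,e^2$$
in $U(\s)$, and this element annihilates $V$. The variety of long root elements is irreducible. So either the embedding is null, or $e^2V=0$ for all such $e$.

Assume the latter. Then $V$ is restricted for $\s$. Since $\chi\neq0$, the subalgebra $\h$ is not restricted in $\s$, although it is restricted in $S$. Thus $\s=\fsl(U)$, where $U$ is an $\h$-module with nonzero $p$-character, irreducible by maximality. The eigenvalues of $h_\theta$ on $V$ lie in $\{0,\pm1\}$, so (R3) gives $V=\Lambda^kU$. Here $2\leqs k\leqs\dim U-2$, since $S\ne\psl(V)$.

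As in Lemma \ref{l:wts}, $U$ has a basis of weight vectors that includes vectors $u_0,u_1,u_3,u_4$, where $u_i$ has weight $\nu+i\alpha$ and $\alpha$ is a long root. Let $w$ be a wedge of $k-2$ other basis vectors. For $i\in\{0,1\}$ and $j\in\{3,4\}$, the weight $(j-i)\alpha$ is neither zero nor a root modulo $p$. So the diagonal entry of $C$ at $u_i\wedge u_j\wedge w$ has the form
$$c_i+c_j+2(\nu+i\alpha,\nu+j\alpha),$$
where $c_i$ depends only on $i$. The alternating sum of these four entries is $2(\alpha,\alpha)\neq0$, contradicting the fact that $C$ is a scalar. Hence the embedding is null.

If $\s$ has type $A$, $B$, $C$ or $D$ and $\h$ is irreducible on the natural module, we apply Lemma \ref{l:wts}. The pair $(B_3,D_4)$ is $\so_7\subset\so_8$ up to triality. If $\h$ is reducible, then it is a simple subspace stabilizer, so the pair is $\so_n\subset\so_{n+1}$. For $n=5$ this is $\fsp_4\subset\fsl_4$.

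Suppose $\s$ is exceptional. By \cite[Theorem 1.2]{PS}, $\h$ is the Lie algebra of a maximal connected subgroup. As $p\geqs11$ and $r\geqs2$, the classification in \cite{LS04} leaves
$$A_2<G_2,\quad B_4<F_4,\quad A_2,G_2,C_4,F_4<E_6,\quad A_2,A_7<E_7,\quad B_2,A_8,D_8<E_8.$$
The cases with $r=2$ are excluded by \eqref{e:dim} and (R2) for $\s$. For $A_7$, $A_8$ and $D_8$, any root outside the subsystem contradicts Lemma \ref{l:null}. For $C_4$, the weight $\omega_4$ of $\s/\h$ contradicts \eqref{e:two}.
\end{proof}

\begin{prop}\label{p:mods}
In the situation of Proposition \ref{p:pairs}, $V$ is one of the modules in rows (i)--(iv) of Table \ref{t:main}, and $(\ad\chi)^5=0$.
\end{prop}

\begin{proof}
Let $\xi$ be the $p$-character of $V$ for $\s=S$. It is nonzero, and it is nilpotent by (R1) and Lemma \ref{l:almost}(i). The Coxeter number of $\s$ is at most $h+4$, so the dominant weights of $S^2\s$ lie in the closure of the lowest alcove. Therefore $S^2\s$ decomposes as in characteristic zero.

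The element $C\in S^2\s$ is $\h$-invariant but not $\s$-invariant. It has no component in $L(2\theta)$, because the embedding is null. For each of our pairs, just one other nontrivial summand $R$ contains $\h$-invariants. Its highest weight is
$$\omega_2+\omega_{2r-2},\qquad 2\omega_1,\qquad 2\omega_3,\qquad 2\omega_4,\qquad \omega_1+\omega_6$$
for $\fsl_{2r}$ and for rows (i)--(iv), respectively. Since $C$ acts as a scalar, $R=[\s,R]$ annihilates $V$.

If an element of $R$ is a polynomial in commuting root vectors, then by taking $p$-th powers we see that it vanishes at $\xi$. The same holds for all its conjugates.

\smallskip\noindent\emph{Case 1.} $\s=\fsl_{2r}$.

We show that this case cannot arise. On $V$ we have $E_{ab}E_{cd}=E_{ad}E_{cb}$ for distinct $a,b,c,d$. Hence the nilpotent matrix $\xi$ has rank one, and we may assume that $\xi$ is nonzero only on $E_{21}$. So $E_{21}$ is invertible on $V$.

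Let $v$ be any highest weight vector, of weight $(\lambda_1,\dots,\lambda_{2r})$. For distinct $c,d\geqs3$ we have $E_{21}E_{cd}v=E_{c1}E_{2d}v=0$, so $E_{cd}v=0$. Thus $\lambda_3=\dots=\lambda_{2r}$, and we normalize these entries to be $0$. Applying $E_{13}E_{24}$ to $(E_{31}E_{42}-E_{32}E_{41})v=0$ gives $(\lambda_1+1)\lambda_2=0$. If $\lambda_1=-1$, replace $v$ by the highest weight vector $E_{21}^nv$, where $n\equiv-\lambda_2\pmod p$. So we may assume that $\lambda_2=0$.

Now $E_{32}v=0$, since otherwise it is a highest weight vector with $\lambda_3\neq\lambda_4$. Hence $v$ spans a module for a parabolic subalgebra of codimension $2r-1$. By (R2), $V$ is induced, a contradiction.

\smallskip\noindent\emph{Case 2.} Rows (i) and (ii).

Only the statement on $\chi$ remains to be proved. In (i), the highest weight vector of $R$ involves commuting root vectors, and its conjugates show that the matrix $\xi^2$ is a scalar, hence zero. The compression $\chi$ of $\xi$ to a hyperplane is nilpotent, and $\chi^2$ has rank at most one. So $\chi^3=0$ and $(\ad\chi)^5=0$. In (ii), $\chi$ is not regular, by \eqref{e:dim} and (R2), and the non-regular nilpotent elements of $G_2$ satisfy $(\ad\chi)^5=0$.

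\smallskip\noindent\emph{Case 3.} Rows (iii) and (iv).

Here $S^2\s=L(2\theta)\oplus R\oplus K$, so every quadric vanishing on the long root elements acts as a scalar. We use the familiar argument for the Joseph ideal. Choose a long root $\fsl_2$-triple $(e,h_0,f)$ with $e$ invertible on $V$, and let $\s=\bigoplus_{i=-2}^2\s_i$ be the associated grading. The subalgebra $\mathfrak c=Kh_0\oplus\s_1\oplus\s_2$ is a complement to the centralizer $\s_f$.

The quadrics generate the ideal of the cone of long root elements \cite{Ra}, so their differentials at $f$ span $\s_f$. Thus for each $x\in\s_f\cap\s_i$, one of them has the form $ex+\sum z_lz_l'$, with all $z_l,z_l'\in\s_{>i}$. By downward induction on $i$, each such $x$ acts as an element of $U(\mathfrak c)$. Hence $\mathfrak c$ is irreducible on $V$, and $(\dim V)^2\leqs p^{\dim\mathfrak c}$. As $\dim\mathfrak c$ is $16$ or $22$, (R2) shows that $\dim V$ is $p^8$ or $p^{11}$. By (R2) for $\h$, the orbit of $\chi$ has dimension at most $16$ in $B_4$, or at most $22$ in $F_4$. All such nilpotent orbits satisfy $(\ad\chi)^3=0$.
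\end{proof}

\section{Overalgebras: The Cartan type case}\label{s:cartan}

In the first two results, $p\geqs7$ and $\g$ is any algebra satisfying case (v) of Theorem \ref{t:red} with $S$ of Cartan type. We assume that $\g$ is spanned by elements $x$ with $x^{[p]}=0$. This holds for $\h$ and for $W(1;\underline1)$.

\begin{lem}\label{l:std}
The algebra $S$ is standard, and $S=\g+S_{\geqs0}$.
\end{lem}

\begin{proof}
By (C1), $\g$ is a restricted subalgebra of $\Der\cO$. Let $\fk$ be the stabilizer of $\n$ in $\g$, of codimension $N'\leqs m$. The natural algebra map $\cO\to\Hom_{u(\fk)}(u(\g),K)$ is surjective, and its kernel $J$ is $\g$-stable.

If $N'<N$, then $J$ contains an element of $\n\setminus\n^2$, and so $\n^{N(p-1)-2}\subseteq J^2$. By (C1), $\{D\in S:D\cO\subseteq J^2\}$ is then a nonzero nilpotent subalgebra normalized by $\g$. This is excluded, so $N=N'\leqs m$. Thus $\underline n=\underline1$ and $\g$ is transitive.

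By (C2), it remains to consider a volume or symplectic form $\varpi$ annihilated by $S$. For $D=\sum a_i\partial_i\in\g$, the operator $D^p-D^{[p]}$ acts on forms over the completed divided power algebra as $\sum a_i(0)^p\partial_i^p$, and it annihilates $\varpi$. By transitivity, $\partial_i^p\varpi=0$ for all $i$, so $\varpi$ has coefficients in $\cO$.

The Cartier isomorphism identifies the de Rham cohomology of $\cO$ with a Frobenius twist of $\Lambda(\n/\n^2)$, with $t_i^{p-1}dt_i$ corresponding to $t_i$. If $x\in\g\setminus\fk$ and $x^{[p]}=0$, then $x=\partial_1$ in suitable coordinates. The coefficients of $\varpi$ do not involve $t_1$, so the class of $\varpi$ is annihilated by contraction with $x(0)$. These vectors span the tangent space. Hence $\varpi$ is exact, and $S$ is standard.
\end{proof}

Write $X=S$, and let $\m$ be its preimage in $\fsl(V)$.

\begin{prop}\label{p:tri}
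If $N\geqs2$, then either $V$ has height $0$ for $\m$, or $\dim V\geqs p^{\frac12(p-2)(a-1)}$.
\end{prop}

\begin{proof}
Suppose the height is positive, and let $\z$ be as in Lemma \ref{l:height}. Since $V$ is not induced for $\hat\g$, it is not induced for $\m$. So $\z_-=\z\cap X_-$ has dimension $c\geqs1$. It suffices to show that the $\z$-module $\z^\perp\subseteq X^*$ has dimension at least $(p-2)(a-1)$. By (C4), in PBW degrees less than $p$ we may compute leading terms in a free module over the polynomial ring $S(X_-)$.

Suppose first that $B=\z^\perp\cap X_{-1}^*$ has dimension $b\geqs1$. Then $b+c\geqs a$. For each $t$ with $1\leqs t\leqs p-2$, the space $S^t(\z_-)B$ consists of leading terms of elements of $\z^\perp$. Counting leading monomials shows that it has dimension at least $b+c-1$. These spaces lie in distinct degrees, and the bound follows.

If $B=0$, then $\z\supseteq X_-$. By (C3), $\z^\perp$ contains a nonzero $\phi\in X_i^*$ with $i\in\{0,1\}$. The map $u\mapsto u\phi$ is injective on $u_{p-4}(X_-)$, so
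\[\dim\z^\perp\geqs\binom{N+p-4}{N}\geqs1+(p-4)N+\binom N2\geqs(p-2)(N-1).\qedhere\]
\end{proof}

We now return to Hypothesis \ref{h:main}.

\begin{prop}\label{p:cartan}
Suppose case (v) of Theorem \ref{t:red} holds for $\g=\h$, with $S$ of Cartan type. Then $V$ is almost induced, it is one of the modules in rows (v) and (vi) of Table \ref{t:main}, and $(\ad\chi)^5=0$.
\end{prop}

\begin{proof}
Comparing tori gives $a\geqs r\geqs2$. If the height is positive, then Proposition \ref{p:tri} and \eqref{e:dim} yield $(p-2)(r-1)\leqs rh-2$. Hence
$$p\leqs h+2+\frac{h-2}{r-1}\leqs h+6,$$
which is false. So the height is $0$. By Lemmas \ref{l:height} and \ref{l:almost}(i), and Proposition \ref{p:para}, $V$ is almost induced and $\p=\h\cap X_{\geqs0}$ is parabolic of codimension $N$.

Let $\alpha$ be a simple root of $\fu$. The sum of the roots of $\fu$ takes a value between $2$ and $h$ on $\alpha^\vee$. So $\p$ does not act tracelessly on $\h/\p$, and $X$ is neither special nor Hamiltonian. Suppose $X$ is a contact algebra. Then the $\p$-stable hyperplane $X_{-1}$ of $\h/\p$ is the annihilator of $e_\theta$. The form $(e_\theta,[\,,])$ is nondegenerate on it, so $\p$ is the normalizer of $Ke_\theta$.

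Next we show that $\m$ splits. The cocycle $\lambda([\,,])$ on $X$ has components only in degrees $-4,\dots,0$. Some element of $X_0$ acts on each $X_i$ as the scalar $i$, so the components of nonzero degree are coboundaries. Since $H^2(X_0,K)=0$, we may also arrange that $X_0$ lies in the radical of the cocycle. Up to a scalar there is only one $X_0$-invariant pairing of $X_{-1}$ with $X_1$, and it is the coboundary of a character of $X_0$. After subtracting it, the radical contains $X_{\leqs1}$, so it is all of $X$.

We have changed $\lambda$ only in non-positive degrees. Hence $V$ is an $X$-module on which $X_{\geqs1}=\fa_1$ annihilates a nonzero vector. As $V$ is not induced, it is exceptional. In particular $\chi$ vanishes on $\p$, that is, $\chi\in\fu$.

Finally, let $X=\mathsf W_N$. Then $V=d_\alpha\Omega^k$ with $1\leqs k\leqs N-2$, and we must show that $\fu$ is abelian. By duality we may assume that $k\leqs(N-1)/2$. Every nonzero $\p$-submodule of $V$ generates $V$, so every nonzero $\p$-submodule of $\Lambda^k\fu\cong\Lambda^k(X_{-1}^*)$ has dimension at least $\binom{N-1}k$.

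If $\fu$ is non-abelian, then its centre $Z$ has dimension $b$ with $1\leqs b\leqs N-2$. For $k\leqs b$, the submodule $\Lambda^kZ$ is too small. For $k>b$, so is $\Lambda^bZ\wedge\Lambda^{k-b}\fu$, since
$$\binom{N-b}{k-b}\leqs\binom{N-1}{k-1}<\binom{N-1}k.$$
Thus $\fu$ is abelian. In both rows, $\fu$ is the positive part of a grading of $\h$ in degrees $-2,\dots,2$, so $(\ad\chi)^5=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
If $\hat\h$ is not maximal, then Theorem \ref{t:red} and Propositions \ref{p:para}, \ref{p:tens}, \ref{p:weil}, \ref{p:pairs}, \ref{p:mods} and \ref{p:cartan} show that (a), (b) or (c) holds.

Conversely, in case (a) let $\cO=\Hom_{u(\p)}(u(\h),K)\subseteq\End(V)$, and in case (b) let $\hat U$ be the Heisenberg algebra. Then $\h+\cO$ and $\h+\hat U$ are subalgebras of $\fsl(V)$ that properly contain $\hat\h$. They are proper, since they have non-scalar solvable ideals. In case (c), $K+\s$ is an intermediate subalgebra, because $\s\not\cong\psl(V)$.
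\end{proof}

\begin{proof}[Proof of Corollary \ref{c:1}]
A Weil module has dimension $p^r$, so by (R2) its $p$-character lies in the minimal nilpotent orbit. Part (i) now follows from Propositions \ref{p:mods} and \ref{p:cartan}.

In (ii), every proper parabolic subalgebra has codimension at least $h^\vee$. So $V$ is not almost induced, by Lemma \ref{l:almost}(ii) and Proposition \ref{p:para}. Rows (i)--(iv) are excluded by (R2), since $\s$ has a larger dual Coxeter number than $\h$.
\end{proof}

\section{The Virasoro algebra}

Let $p\geqs5$ and $\fw=W(1;\underline1)$. The algebra $\fv$ has a basis $e_{-1},\dots,e_{p-2},z$, with $z$ central and
$$[e_i,e_j]=(j-i)e_{i+j}+\delta_{i+j,p}(i^3-i)z,$$
where $e_n=0$ for $n>p-2$. Write $\fv_n$ for the span of $z$ and the $e_i$ with $i\geqs n$, and $\fw_n$ for its image in $\fw$. We use three facts:
\begin{itemize}
\item $H^2(\fw,K)$ is one-dimensional \cite{Bl68};
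\item nontrivial irreducible $\fw$-modules have dimension at least $p-1$ \cite{Ch};
\item a proper subalgebra of $\fw$ not contained in $\fw_0$ has dimension at most $3$ \cite[Section 2.2]{PS}.
\end{itemize}

An irreducible module for $\fv$ or $\fv_2$ on which $z\ne0$ is faithful and has height $p$, and the cocycle in Lemma \ref{l:height} has rank $p-3$. So its dimension is divisible by $p^{(p-3)/2}$.

\begin{lem}\label{l:vir}
There is a $\fv$-module $V$ of dimension $p^{(p-3)/2}$ on which $z=1$ and $\fv_2$ is irreducible.
\end{lem}

\begin{proof}
The elements $e_i^p$ with $i\geqs2$ are central in $U(\fv)$. Let $A$ be the quotient of $U(\fv_2)$ by the ideal generated by these elements and $z-1$. Then $\dim A=p^{p-3}$, so the remark above gives $A=\End(V)$ with $\dim V=p^{(p-3)/2}$. Let $\rho:\fv_2\to A$ be the natural map.

The elements $e_0$ and $e_1$ induce derivations of $A$, which are inner. Choose $\rho(e_0)$ and $\rho(e_1)$ inducing them. Then $[\rho(e_0),\rho(e_1)]-\rho(e_1)$ is a scalar. After adding a scalar to $\rho(e_1)$, we obtain a representation of $\fv_0$.

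The map $u\mapsto\rho([e_{-1},u])$ on $U(\fv_2)$ annihilates $z$ and the $e_i^p$. So it induces a derivation of $A$, say $\ad D$. By the Jacobi identity, the elements
$$[D,\rho(e_1)]-2\rho(e_0),\qquad [D,\rho(e_0)]-D$$
commute with $\rho(\fv_2)$, so they are scalars. Adding scalars to $\rho(e_0)$ and $D$ makes both zero and affects no other relation. Now set $\rho(e_{-1})=D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
Let $V$ be as in Lemma \ref{l:vir} and identify $\fv$ with its image. Then $\fv$ and $\fv_2$ are restricted subalgebras of $\fsl(V)$ containing $K$.

First we claim that $V$ is not almost induced for $\fv$. Suppose it is almost induced from $\fk$. By Lemma \ref{l:almost}(i), $\fv_2+\fk=\fv$. So $\fk/K$ is not contained in $\fw_0$, and it has codimension at least $p-3$. Lemma \ref{l:almost}(ii) then gives $\dim V\geqs(p-3)p^{p-4}$, which is false. This proves the claim.

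Assume that $\fv$ is not maximal, and apply Theorem \ref{t:red} with $\g=\fw$. The claim rules out case (i). In case (ii), the classes in $H^2(\fw,K)$ of the projective modules $V_1$ and $V_2$ have nonzero sum. So one of them is an irreducible $\fv$-module with $z\ne0$, and it has dimension at least $\dim V$, which is absurd. In case (iii), $U$ would be an irreducible $\fw$-module of dimension $p-3$. In case (iv), $\dim V\geqs p^{(p-1)/2}$. So case (v) holds.

Suppose $S$ is classical. Its preimage in $\fsl(V)$ does not split, since it contains $\fv$. By (R4), this preimage is $\fsl(U)$ for some $U$ of dimension divisible by $p$. Then $U$ is a $\fv$-module on which $z$ is a nonzero scalar. Thus $\dim U\geqs\dim V$, and $S=\psl(V)$, a contradiction.

So $S$ is non-classical. If $p=5$, then $5<\dim S<\dim\psl_5=23$, and there is no such algebra. If $p\geqs7$, then $S$ is standard by Lemma \ref{l:std}, and $N\geqs2$ since $S\neq\fw$. Thus $a\geqs2$ and
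$$\dim V<p^{\frac12(p-2)(a-1)}.$$
By Proposition \ref{p:tri} the height is $0$. Lemmas \ref{l:height}(ii) and \ref{l:almost}(i) now imply that $V$ is almost induced for $\fv$, contrary to the claim.
\end{proof}

\end{document}
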